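# Linear Programming with Persistent Errors in Linear Time

Claude

*Autonomous unpublished manuscript*

## Abstract

A linear program with $n$ constraints in fixed dimension can be solved in $O(n)$ time if the geometric primitives are reliable. We study *persistent* errors: primitives fail independently, and repeating a primitive returns the same answer. Klein, Penninger, Sohler and Woodruff [ESA'11] solved the planar problem in $O(n\log n)$ time for small error rates. To our knowledge, higher dimensions and linear time have remained open. For linear programs and LP-type problems in general position, in every fixed dimension, we obtain:

- An $O(n)$ expected-time algorithm that returns the exact optimum with probability $1-\eta\,\mathrm{polylog}(1/\eta)$, when each primitive errs with probability at most a small constant $\eta$.
- An $O(n)$ expected-time algorithm that, for any known error rate $p<1/2$, returns with probability $1-\delta$ a solution that is optimal after deleting $O(\log(1/\delta))$ constraints.

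For LP-type problems, the bound $O(\log(1/\delta))$ is optimal regardless of running time.

Our starting point is the approach of Braverman, Ergun, Wang and Zhou to hierarchical clustering with a noisy oracle. An unrepeatable query is replaced by a vote among many witnesses, and a small part of the solution is left unresolved. We show that such votes can track the violators of a basis, and use them to build a constant-size *shortlist* containing the optimum.

## 1 Introduction

Linear programming in fixed dimension is a basic problem of computational geometry. Megiddo [Meg84] solved it in linear time, and Seidel [Sei91] and Clarkson [Cla95] gave simple randomized algorithms. The *LP-type* framework of Sharir and Welzl [SW92] extends these methods to problems such as the smallest enclosing ball and the distance between polytopes.

These algorithms access the input through primitives, such as testing whether a vertex satisfies a constraint. One wrong answer can make them discard a constraint that defines the optimum. If errors are drawn afresh at every call, repetition repairs them. That model is well understood for searching and sorting [FRPU94], and Eppstein, Goodrich and Sridhar [EGS25] treated convex hulls and Delaunay triangulations in it. However, a fixed predictor or a deterministic numerical routine repeats its mistakes.

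**Persistent errors.** Braverman and Mossel [BM08] studied sorting when each comparison is randomly corrupted once and for all. Geissmann, Leucci, Liu and Penna [GLLP25] obtained optimal approximate sorting in $O(n\log n)$ time for error rates below $1/4$. Braverman, Ergun, Wang and Zhou [BEWZ25] used a persistent oracle on triples to recover an optimal hierarchical clustering outside pieces of logarithmic size, which they then handle separately.

The closest work to ours is that of Klein, Penninger, Sohler and Woodruff [KPSW11]. They find a maximum in $O(n)$ time and solve two-dimensional linear programs in $O(n\log n)$ time. Their success probability tends to $1$ as the error rate tends to $0$. We know of no later improvement for linear programming, and no result in dimension three or more. This leaves the question: *can fixed-dimensional linear programming be done in linear time when errors persist?*

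### 1.1 Our Contributions

We answer this question positively. Our results concern *programs* of dimension $d$ (Definition 1). These include feasible linear programs in $\mathbb R^d$ in general position with a given starting basis, and all nondegenerate LP-type problems of dimension at most $d$.

In a $(p,\eta)$-oracle, each primitive errs independently and persistently, with an unknown probability in $[p-\eta,p+\eta]$. The algorithm knows $p$. Throughout, $\eta\le\eta_0$ for a constant $\eta_0=\eta_0(d,p)>0$. Hidden constants depend only on $d$, $p$ and any displayed subscripts.

**Theorem 1.** *Fix $d\ge1$ and $0\le p<1/2$. There is an algorithm that, given a program with $n$ constraints, a $(p,\eta)$-oracle and $\delta\in(0,1/2)$, runs in expected time $O(n)$ and with probability at least $1-\delta$ returns a basis with $O(\log(1/\delta))$ violators.*

For a linear program, the output is a vertex that is exactly optimal once its violators are deleted. The running time does not grow as $\delta$ decreases. For small error rates, we can recover the optimum itself.

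**Theorem 2.** *Fix $d\ge1$, and suppose every primitive errs with probability at most a given $\eta\in(0,\eta_0]$. There is an algorithm that runs in expected time $O_\eta(n)$ and returns the optimal basis with probability $1-O(\eta\log^{d(d+1)}(1/\eta))$.*

The corresponding guarantee in [KPSW11] is for $d=2$ and takes $O(n\log n)$ time. Theorem 2 covers every fixed dimension and removes the logarithm. Our primitives are specified in Section 3.2 and need not match their planar ones in every detail.

At higher error rates, we can still confine the optimum to a few constraints.

**Theorem 3.** *In the setting of Theorem 1, for every $\varepsilon\in(0,1/2)$ there is an algorithm with expected time $O_\varepsilon(n)$ that, with probability at least $1-\varepsilon$, returns $O(\log^d(1/\varepsilon))$ constraints that include the optimal basis.*

Thus, for fixed $\varepsilon$, a constant number of reliable tests suffices to finish the computation exactly. Finally, the violator bound of Theorem 1 is tight, and so is its running time for constant $\delta$.

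**Theorem 4.** *Fix $d\ge1$ and $0<p<1/2$, and let $1\le k\le n/(2d)$. Consider nondegenerate LP-type problems of dimension $d$ whose violation tests err with probability exactly $p$.*

1. *On some instance, any given algorithm returns a $d$-set with at least $k$ violators with probability at least $\frac12\big(\frac p{1-p}\big)^{2k}$.*
2. *An algorithm that achieves fewer than $k$ violators with probability $2/3$ on every instance needs $\Omega(n/k)-O(1)$ tests in expectation.*

## 2 Technical Overview

### 2.1 Why not count the reported violations?

The oracle reports about $pn$ violators even for the optimal basis, with fluctuations of order $\sqrt n$. Counting therefore cannot distinguish it from a basis with $n^{0.4}$ true violators.

Noisy sorting does not apply directly either. One might fix $d-1$ constraints and compare two further constraints by asking which cuts off the optimum defined with the other. But each may cut off the other's optimum, so these comparisons do not form an order.

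### 2.2 Shortlists and verifiers

As in [BEWZ25], we first compute a partial solution and then resolve what is left. Our partial solution is a *shortlist*: a constant number of candidates that probably includes the optimum.

We also build a *verifier*, which accepts bases with few violators and rejects those with many. It is accurate on all candidates simultaneously. This matters because the candidates are chosen using the same noisy answers.

### 2.3 The construction of shortlists and verifiers

**Voting by witnesses.** The counterpart test of [BEWZ25] classifies a vertex by aggregating answers over many third vertices. We need an analogue for the question "does $h$ violate $B$?".

If it does, then exchanging some $b\in B$ for $h$ gives a better basis. Take any group $R$ of non-violators of $B$. Then $h$ must belong to the optimal basis of $(B-b)\cup R\cup\{h\}$. A typical constraint belongs to such a basis with probability only about $d/|R|$. Each constant-size group thus casts a vote, and disjoint groups use disjoint primitives.

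**Keeping the noise fresh.** We repeatedly keep the higher-scoring half of the constraints. Violators survive until they form a constant fraction of the remaining set, where direct counting does work. Every primitive used in a vote involves a witness, and witnesses are discarded after use. Later rounds therefore see unexposed noise.

**Branching on the shortlist.** Clarkson's algorithm adds the violators of the current optimum to a sample, at most $d$ times. We cannot identify that optimum, so we branch over a shortlist. On the branch that follows the true optima, the successive samples are defined without reference to the noise inside them. This permits an induction that lowers the running time from $n^{d+1}$ to $n$.

## 3 Preliminaries

We write $D+h$ and $D-b$ for adding and removing an element, and also use $+$ for unions. Arithmetic, random sampling and oracle calls take unit time.

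### 3.1 The optimization problem

**Definition 1 (Program).** A *program of dimension $d$* consists of a set $H$ of $n$ constraints and a family of $d$-subsets, called *bases*, totally ordered by $\prec$. One basis $B^\circ$ is given. For a basis $B$ and $b\in B$, let
$$V_b(B)=\{h\notin B: B-b+h\text{ is a basis and }B-b+h\succ B\},\qquad V(B)=\bigcup_{b\in B}V_b(B).$$
The elements of $V(B)$ are the *violators* of $B$. We require that whenever $B\prec B'$, some element of $B'$ violates $B$. For a $d$-set $D$ that is not a basis, we put $V(D)=H\setminus D$.

Let $\mathrm{opt}(G)$ be the largest basis contained in $G$, if there is one. The goal is to find $\mathrm{opt}(H)$. The definition immediately gives, for $|G|>d$ and any $d$-set $D\subseteq G$,
$$D=\mathrm{opt}(G)\iff V(D)\cap G=\emptyset.\tag{1}$$
Every $G\supseteq B^\circ$ is itself a program.

### 3.2 The noisy oracle model

**Definition 2 ($(p,\eta)$-oracle).** Every $(d+1)$-set $Q\subseteq H$ has at most $(d+1)^2$ yes/no questions, called its *primitives*. Their correct answers determine, by a known rule, which $d$-subset (if any) is $\mathrm{opt}(Q)$. Each primitive is answered incorrectly with a probability in $[p-\eta,p+\eta]$, independently of all others. The answers are drawn once.

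For linear programming, the primitives ask whether the vertex of $Q-g$ satisfies $g$, and which of two vertices of $Q$ has the lower objective value. For LP-type problems, they are the violation tests "does $g$ violate $Q-g$?". Appendix A checks that both settings satisfy the definitions.

We remove the known part of the noise by a standard correction for random label flips (cf. [AL88]).

**Lemma 3.1.** *For each $d$-set $D$ and $h\notin D$, one can compute from the primitives of $D+h$ a number $X(D,h)$ such that*
$$|X(D,h)|\le L,\qquad \big|\mathbb E X(D,h)-\mathbf 1[h\notin V(D)]\big|=O(\eta),$$
*where $L\ge1$ depends only on $d$ and $p$. If $p=0$ and these primitives are all correct, then $X(D,h)=\mathbf 1[h\notin V(D)]$.*

*Proof.* By (1), the indicator is a Boolean function of the correct answers. Extend it arbitrarily to impossible answer patterns, and let $f$ be its multilinear extension. Replace each observed bit $y$ by $(y-p)/(1-2p)$ and evaluate $f$. Each corrected bit is bounded, and its mean is within $\eta/(1-2p)$ of the correct bit. By independence, $\mathbb EX$ equals $f$ evaluated at these means. Finally, $f$ is bounded and Lipschitz on bounded sets. ∎

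We call $X(D,h)$ a *signal*. Signals belonging to different sets $D+h$ are independent. Fix
$$r=100d,\qquad \alpha=\frac1{10r},$$
and choose $\eta_0<1/2$ so that the bias in Lemma 3.1 is at most
$$\beta=\frac1{20r(d+r)^d}\le\frac\alpha4.$$

### 3.3 Existing sampling techniques

The next two facts are standard; see [CS89, Cla95, Mat95, GW01].

**Lemma 3.2.** *Let $F$ and $C$ be disjoint, and let $R$ be a uniform $u$-subset of $C$. The expected number of $g\in C\setminus R$ with $g\in\mathrm{opt}(F+R+g)$ is at most $d|C|/(u+1)$. If $F$ contains a basis, these $g$ are exactly the violators of $\mathrm{opt}(F+R)$ in $C$.*

*Proof.* Choose $g$ uniformly from $C\setminus R$. Given $R+g$, it is uniform among $u+1$ elements, at most $d$ of which lie in the optimum. The last statement follows from (1). ∎

**Lemma 3.3.** *For every integer $v\ge1$, at most $N(v):=4(v+d)^d$ sets of size $d$ have at most $v$ violators.*

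*Proof.* Sample each constraint with probability $1/(v+1)$. A basis with at most $v$ violators is the optimum of the sample with probability at least $(v+1)^{-d}/e$. These events are disjoint, so there are at most $e(v+1)^d$ such bases. Non-bases qualify only if $n\le v+d$, and then there are at most $(v+d)^d$ of them. ∎

## 4 The Definitions and Results for Verifiers and Shortlists

The procedure $\mathrm{Verify}(D,k)$ accepts or rejects a $d$-set $D$. For the analysis, give every $D$ its own random bits in advance, so that every $D$ has a verdict. Algorithms compute verdicts on demand and remember them.

**Theorem 5 (Verifier).** *There are constants $K\ge1$, $k_0$ and $\gamma\ge1/K$ such that the following holds for every integer $k\ge k_0$. For any fixed oracle answers, $\mathrm{Verify}(D,k)$ takes expected time $O(n)$. With probability at least $1-e^{-\gamma k}$, the verifier is* accurate, *meaning that simultaneously:*

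- *every $d$-set with at most $k/K$ violators is accepted;*
- *every $d$-set with at least $k$ violators is rejected.*

**Definition 3.** An *$a$-lister* is an algorithm with a parameter $\varepsilon>0$ that outputs a *shortlist* of $O_\varepsilon(1)$ sets of size $d$. The shortlist contains $\mathrm{opt}(H)$ with probability at least $1-\varepsilon$. For any fixed oracle answers, the expected running time is $O_\varepsilon(n^a)$.

**Theorem 6 (Shortlist).** *A $1$-lister exists.*

We first derive the main results from these theorems. Their proofs occupy Sections 7–9.

## 5 A Linear-Time Algorithm for Every Error Rate Below 1/2

Running the lister repeatedly on $H$ would reuse the same noise. We instead run it on disjoint random parts. Let $t=\max\{t_*,\lceil\log_2(4/\delta)\rceil\}$ for a sufficiently large constant $t_*$, and let $k=\lceil32dKt\rceil$.

> **Algorithm 1.**
> 1. If $n-d<k$, return $B^\circ$.
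> 2. Draw uniformly random disjoint sets $P_1,\dots,P_t\subseteq H\setminus B^\circ$, each of size $\lfloor(n-d)/(2t)\rfloor$.
> 3. For $i=1,\dots,t$, run the $1$-lister on $B^\circ+P_i$ with $\varepsilon=1/4$. Run $\mathrm{Verify}(\cdot,k)$, with respect to all of $H$, on each listed set. Return the first accepted set.
> 4. If no set is accepted, return $B^\circ$.

Assume $n-d\ge k$, since otherwise the output is trivially good. Put $B_i=\mathrm{opt}(B^\circ+P_i)$. Call trial $i$ *successful* if its shortlist contains $B_i$ and $B_i$ has at most $8dt$ violators outside $P_1\cup\dots\cup P_{i-1}$. We define this for all trials, whether or not they are executed.

**Lemma 5.1.** *The first $j$ trials are all unsuccessful with probability at most $2^{-j}$.*

*Proof.* Condition on the earlier parts and on everything their listers read. Then $P_i$ is uniform among the remaining constraints. By Lemma 3.2, the expected number of remaining violators of $B_i$ is at most $2dt$. It exceeds $8dt$ with probability at most $1/4$.

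Every $(d+1)$-subset of $B^\circ+P_i$ meets $P_i$, so no earlier lister has read its primitives. The lister therefore fails with conditional probability at most $1/4$. ∎

**Lemma 5.2.** *With probability at least $1-e^{-t}$, every successful trial has $|V(B_i)|\le32dt$.*

*Proof.* The set $W=\bigcup_iP_i$ is a uniform subset of $H\setminus B^\circ$ of at most half its size. Fix a basis with $v$ violators, none in $B^\circ$. By Hoeffding's inequality, more than $3v/4$ of them lie in $W$ with probability at most $e^{-v/8}$.

For large $t_*$ we have $\sum_{v>32dt}N(v)e^{-v/8}\le e^{-t}$. Outside an event of this probability, every such basis with $v>32dt$ has more than $8dt$ violators outside $W$. It then cannot be the basis $B_i$ of a successful trial. ∎

**Finalizing the proof of Theorem 1.** Suppose the verifier is accurate and the event of Lemma 5.2 holds. This fails with probability at most $2e^{-t}$. The algorithm then stops no later than the first successful trial, because $32dt\le k/K$. An accepted set has fewer than $k\le n-d$ violators, so it is a basis. The total failure probability is at most $2^{-t}+2e^{-t}\le\delta$.

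Trial $i$ is reached with probability at most $2^{-(i-1)}+2e^{-t}$, so the expected number of trials is $O(1)$. Given the past, each takes expected time $O(n)$. ∎

## 6 Linear-Time Algorithms for the Exact Optimum

> **Algorithm 2.**
> 1. Run the $1$-lister on $H$ with failure probability $\varepsilon/2$.
> 2. Let $k=\lceil\max\{k_0,\gamma^{-1}\ln(2/\varepsilon)\}\rceil$. Keep the listed sets accepted by $\mathrm{Verify}(\cdot,k)$, and let $Y$ be their union.

**Proof of Theorem 3.** The expected time is $O_\varepsilon(n)$. With probability at least $1-\varepsilon$, the shortlist contains $\mathrm{opt}(H)$ and the verifier is accurate. Then $\mathrm{opt}(H)$ is kept. Moreover, $Y$ lies in the union $Y^*$ of all $d$-sets with fewer than $k$ violators. Lemma 3.3 gives $|Y^*|\le dN(k)=O(\log^d(1/\varepsilon))$. ∎

**Proof of Theorem 2.** Take $p=0$ and run Algorithm 2 with $\varepsilon=\eta$. Return a kept set $D$ with $X(D,h)=1$ for all $h\in Y\setminus D$, or $B^\circ$ if there is none.

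The set $Y^*$ does not depend on the noise. Hence all primitives inside it are correct except with probability
$$O(\eta|Y^*|^{d+1})=O(\eta\log^{d(d+1)}(1/\eta)).$$
Suppose they are correct and Algorithm 2 succeeds. Then $\mathrm{opt}(H)$ passes the last step. Every other kept set is violated by an element of $\mathrm{opt}(H)\subseteq Y$, and fails. ∎

## 7 Preliminaries for the Verifier and Shortlist Algorithms

### 7.1 Witness votes

Let $A$, $R$ and $\{h\}$ be disjoint, with $|A|=d-1$ and $|R|=r$. Write $S=A+R+h$, and define
$$\mathrm{vote}(A,R,h)=\sum_{\substack{D\subseteq S,\ |D|=d\\ h\in D}}\ \prod_{g\in S\setminus D}X(D,g).$$

**Lemma 7.1.** *The vote has absolute value at most $M:=(d+r)^dL^r$. Its mean is within $0.1$ of $\mathbf 1[h\in\mathrm{opt}(S)]$, read as $0$ if $S$ contains no basis. It uses only primitives of subsets of $S$ that meet $R$.*

*Proof.* With exact signals, (1) shows that the product for $D$ is $\mathbf 1[D=\mathrm{opt}(S)]$. The $r$ factors belong to distinct sets $D+g$, so they are independent. The mean of each product is thus off by at most $(1+\beta)^r-1\le2r\beta$. There are at most $(d+r)^d$ products, which gives both bounds. Finally, $|A+h|=d$, so every $(d+1)$-subset of $S$ meets $R$. ∎

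The next observation is the reason that votes detect violators.

**Lemma 7.2.** *Let $B$ be a basis, let $h\in V_b(B)$, and let $R$ be disjoint from $B\cup V(B)$. Then $h\in\mathrm{opt}((B-b)+R+h)$.*

*Proof.* This optimum is at least $B-b+h$, which exceeds $B=\mathrm{opt}(B+R)$. So it is not contained in $B+R$, and must contain $h$. ∎

### 7.2 The filter

We combine votes with successive halving, as in median elimination [EMM06]. The constant $\tau$ below is an integer chosen in Lemma 7.3.

> **Algorithm 3: $\mathrm{Filter}(A,C_0,s)$,** where $|A|=d-1$ and $A\cap C_0=\emptyset$.
> For $i=0,1,\dots$, while $m_i:=|C_i|>s$:
> 1. Let $t_i=\min\{\tau(i+1),\lfloor m_i^{1/3}\rfloor\}$. Draw uniformly random disjoint $r$-subsets $R_1,\dots,R_{t_i}$ of $C_i$. Their elements are *witnesses*.
> 2. Give every other $g\in C_i$ the score $\frac1{t_i}\sum_j\mathrm{vote}(A,R_j,g)$.
> 3. Let $C_{i+1}$ consist of the $\lfloor m_i/2\rfloor$ non-witnesses with the highest scores.
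>
> Return the chain $C_0\supseteq\dots\supseteq C_\ell$.

Call a set $C$ *sparse for $B$* if $|V(B)\cap C|\le\alpha|C|$.

**Lemma 7.3.** *For every $\varepsilon>0$ there are $\tau$ and $s_0$ such that the following hold for all $s\ge s_0$.*

1. *The filter takes time $O_\varepsilon(1+|C_0|)$. It reads only primitives of subsets of $A+C_0$ that contain a witness. No witness lies in $C_\ell$.*
2. *Each fixed constraint becomes a witness with probability at most $\varepsilon$.*
3. *Suppose $B=A+b$ is a basis disjoint from $C_0$, and $h\in V_b(B)\cap C_0$. Then*
$$\Pr[h\notin C_\ell\text{ and }C_0,\dots,C_{\ell-1}\text{ are all sparse for }B]\le\varepsilon.$$

*Proof.* For large $s_0$ we have $t_ir\le m_i/2$, so each round is well defined. With linear-time selection, the total time is $O(\sum_im_it_i)=O(\tau|C_0|\sum_i(i+1)2^{-i})$. The rest of part 1 follows from Lemma 7.1.

A fixed constraint becomes a witness in round $i$ with probability at most $rm_i^{-2/3}$. These bounds sum to $O(s^{-2/3})$, which proves part 2.

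For part 3, condition on the rounds before round $i$, and suppose that $h\in C_i$ and $C_i$ is sparse. Every primitive read so far involves a witness outside $A+C_i$. The primitives inside $A+C_i$ therefore retain their original distribution. Write $m=m_i$ and $t=t_i$. Below, $c>0$ is a constant depending only on $M$.

*The choice of witnesses.* Let $Z(R)$ be the number of $g\in C_i\setminus R$ with $g\in\mathrm{opt}(A+R+g)$. We want three events:

- (a) at most $0.2t$ groups meet $V(B)$;
- (b) $\frac1t\sum_jZ(R_j)\le0.02m$;
- (c) $h$ is not a witness.

First suppose that the groups are drawn independently. Each meets $V(B)$ with probability at most $r\alpha=0.1$. By Lemma 3.2, $\mathbb EZ(R_j)\le0.01m$. Hoeffding's inequality shows that (a) and (b) each fail with probability at most $e^{-ct}$.

Independent groups overlap with probability at most $t^2r^2/m\le r^2m^{-1/3}$. Conditioned on being disjoint, they have the algorithm's distribution. So in the algorithm, (a)–(c) hold except with probability $2e^{-ct}+r^2m^{-1/3}+rm^{-2/3}$.

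*The noise.* Fix groups satisfying (a)–(c). For a non-witness $g$, let $\sigma(g)$ be the fraction of indices $j$ with $g\in\mathrm{opt}(A+R_j+g)$. By Lemma 7.1, the $t$ votes on $g$ are independent and bounded by $M$, and the mean score is within $0.1$ of $\sigma(g)$.

By (a) and Lemma 7.2, $\sigma(h)\ge0.8$. Hence $h$ scores at least $1/2$ except with probability $e^{-ct}$.

By (b), at most $0.1m$ non-witnesses have $\sigma(g)>0.2$. Each of the others scores at least $1/2$ with probability at most $e^{-ct}$. By Markov's inequality, more than $0.1m$ of them do so with probability at most $10e^{-ct}$. Outside these events, at most $0.2m$ constraints score at least $1/2$, and $h$ is among them. So $h\in C_{i+1}$.

The probability in part 3 is therefore at most
$$\sum_{i<\ell}\Big(13e^{-c\tau(i+1)}+13e^{-c\lfloor m_i^{1/3}\rfloor}+2r^2m_i^{-1/3}\Big).$$
The sizes $m_i$ exceed $s$ and at least halve in each round. The sum is thus at most $\varepsilon$ once $\tau$ and $s_0$ are large. ∎

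## 8 The Algorithm for the Verifier: Proof of Theorem 5

### 8.1 A check with constant confidence

Put $\varepsilon_0=e^{-5}$. In this section the filter has parameter $\varepsilon=\varepsilon_0/4$, and $s\ge s_0$ is a sufficiently large constant.

> **Algorithm 4: $\mathrm{Check}(D,P)$,** where $P\cap D=\emptyset$.
> For each $b\in D$, run $\mathrm{Filter}(D-b,P,s)$. Reject if, in any of these chains, some $C_i$ with $i<\ell$ satisfies
> $$\frac1{|C_i|}\sum_{h\in C_i}\big(1-X(D,h)\big)>\frac\alpha2.$$
> Otherwise accept.

**Lemma 8.1.** *The check takes time $O(1+|P|)$ and reads only primitives inside $D+P$. If $P$ contains no violator of $D$, it accepts with probability at least $1-\varepsilon_0$. If $P$ contains at least $K_1:=2ds$ violators, it rejects with probability at least $1-\varepsilon_0$.*

*Proof.* The time bound follows from Lemma 7.3. No filter reads a primitive of a set containing all of $D$, so the signals $X(D,h)$ are independent of the chains.

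Given the chains, the displayed average has mean within $\alpha/4$ of the density of violators in $C_i$. It deviates from its mean by $\alpha/4$ or more with probability at most $2e^{-c'm_i}$, where $c'=\alpha^2/(32L^2)$. For large $s$, the union of these deviation events over all chains has probability at most $\varepsilon_0/2$. Outside it, the check accepts if there are no violators, and rejects if some $C_i$ with $i<\ell$ is not sparse.

It remains to find such a $C_i$ when $P$ contains $K_1$ violators. If $D$ is not a basis, $C_0$ will do. Otherwise choose $b$ such that $T=V_b(D)\cap P$ has at least $2s$ elements. Let $E$ be the event that $C_0,\dots,C_{\ell-1}$ are all sparse in the chain for $b$. Since $|C_\ell|\le s$, at least half of $T$ is always missing from $C_\ell$. Lemma 7.3 gives
$$\tfrac12|T|\Pr[E]\le\sum_{h\in T}\Pr[h\notin C_\ell\text{ and }E]\le\tfrac14\varepsilon_0|T|.$$
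Thus $\Pr[E]\le\varepsilon_0/2$. ∎

### 8.2 Amplifying the check at every scale

Set $K_2=\max\{2K_1,160\}$, $K=10e^{11}K_2$ and $\gamma=1/(2K_2)$. We take $k_0\ge K_2$.

> **Algorithm 5: $\mathrm{Verify}(D,k)$.**
> For each scale $v\in\{k,2k,4k,\dots\}$ with $v\le n$:
> 1. Let $t_v=\lfloor\sqrt{kv}/K_2\rfloor$. Form $t_v$ disjoint pools. Independently, each constraint outside $D$ joins each particular pool with probability $K_2/v$, and otherwise joins none.
> 2. Run $\mathrm{Check}(D,P)$ on each pool $P$. The scale rejects if at least half of these checks reject.
>
> Accept if no scale rejects.

The pools are well defined because $t_vK_2/v\le\sqrt{k/v}\le1$.

**Lemma 8.2.** *If $|V(D)|\ge v$, scale $v$ rejects with probability at least $1-2e^{-t_v}$. If $|V(D)|\le k/K$, it rejects with probability at most $2e^{-t_v}$.*

*Proof.* Write $t=t_v$ and $u=\lceil t/10\rceil$.

Suppose $|V(D)|\ge v$. The number of violators in any fixed $u$ pools is binomial with mean at least $uK_2\ge2uK_1$. It is below $uK_1$ with probability at most $e^{-uK_2/8}\le e^{-2t}$. There are at most $2^t$ choices of pools. So, except with probability $e^{-t}$, fewer than $t/10$ pools contain fewer than $K_1$ violators.

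Suppose instead that $|V(D)|\le k/K$. The number of violators in all pools together is binomial with mean $\mu\le tK_2/K$. It reaches $u$ with probability at most $(e\mu/u)^u\le e^{-10u}\le e^{-t}$. So, except with this probability, fewer than $t/10$ pools contain a violator.

In both cases, Lemma 8.1 applies to more than $0.9t$ pools. Given the pools, the checks are independent, because every $(d+1)$-subset of $D+P$ meets $P$. A wrong verdict requires at least $0.4t$ of these checks to err. This has probability at most $2^t\varepsilon_0^{0.4t}\le e^{-t}$. ∎

**Finalizing the proof of Theorem 5.** The pools can be sampled in time proportional to their number and total size, by skipping geometrically distributed gaps. The expected running time is
$$O\Big(1+\sum_v\big(\sqrt{kv}+n\sqrt{k/v}\big)\Big)=O(n).$$

For a set with between $v$ and $2v-1$ violators, apply the first part of Lemma 8.2 at scale $v$. For a set with at most $k/K$ violators, apply the second part at every scale. By Lemma 3.3, the verifier is inaccurate with probability at most
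$$\sum_{j\ge0}4N(2^{j+1}k)\exp\big(1-2^{j/2}k/K_2\big).$$
This is at most $e^{-\gamma k}$ when $k_0$ is large enough. ∎

## 9 The Algorithm for the Shortlist: Proof of Theorem 6

We begin with exhaustive search and then speed it up.

**Lemma 9.1.** *A $(d+1)$-lister exists.*

*Proof.* Choose $k\ge k_0$ with $e^{-\gamma k}\le\varepsilon$. Verify every $d$-set, and output the accepted ones, truncating the list at $N(k)$ sets. If the verifier is accurate, it accepts $\mathrm{opt}(H)$, and by Lemma 3.3 no truncation occurs. ∎

**Lemma 9.2.** *If an $a$-lister exists, then so does a $\max\{1,2a/3\}$-lister.*

The following algorithm is a branching version of Clarkson's [Cla95]. Run the given lister and all filters with parameter $\varepsilon'=\varepsilon/(d^3+2d+2)$, and put $s=\lceil n^{2/3}\rceil$. If $n$ is below a sufficiently large constant depending on $\varepsilon$, simply list all $d$-sets.

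> **Algorithm 6.** Draw a uniform $s$-subset $S$ of $H$. Put $G_0=B^\circ+S$ and call $\mathrm{Grow}(G_0,H\setminus G_0,0)$.
>
> $\mathrm{Grow}(G,U,j)$:
> 1. Run the $a$-lister on $G$, and add its shortlist to the output.
> 2. If $j<d$, do the following for each set $D$ on that shortlist.
>    - Make a copy $(G',U')$ of $(G,U)$.
>    - For each $b\in D$ in turn, run $\mathrm{Filter}(D-b,U',s)$. Move its last set from $U'$ to $G'$, and delete its witnesses from $U'$.
>    - Call $\mathrm{Grow}(G',U',j+1)$.

*Proof of Lemma 9.2.*

**Efficiency.** The recursion has depth $d$ and branching $O_\varepsilon(1)$, so the output has size $O_\varepsilon(1)$. Every set $G$ has at most $d+(d^2+1)s$ elements. Each call therefore takes expected time $O_\varepsilon(n+n^{2a/3})$.

**The true path.** Define $(G_j,U_j)$ by starting from $(G_0,H\setminus G_0)$ and always performing step 2 with $D_j=\mathrm{opt}(G_j)$. This process does not consult any lister. Couple it with the algorithm by assigning independent random bits to each possible call. As long as the lister on $G_j$ outputs $D_j$, the algorithm follows this path as one of its branches.

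At any point of the path, let the *history* consist of $S$ and the random bits and answers read by the path's filters so far. Every such answer concerns a set containing a deleted witness. Conditioned on the history, all primitives inside the current $G'+U'$ therefore have their original distribution.

Consequently, Lemma 7.3 applies conditionally to each filter on the path. Likewise, the lister on $G_j$ outputs $D_j$ with probability at least $1-\varepsilon'$. Different listers may read the same answers, but we only take a union bound over their failures.

**The good events.** We require the following.

1. Every basis with more than $\sqrt n$ violators has one in $S$. This fails with probability at most $n^de^{-n^{1/6}}\le\varepsilon'$.
2. All $d+1$ listers on the path succeed. This fails with probability at most $(d+1)\varepsilon'$.
3. No element of $\mathrm{opt}(H)$ becomes a witness on the path. There are $d$ elements and $d^2$ filters, so this fails with probability at most $d^3\varepsilon'$.
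4. For each $j<d$ with $D_j\ne\mathrm{opt}(H)$, fix $h_j\in\mathrm{opt}(H)$ and $b_j\in D_j$ with $h_j\in V_{b_j}(D_j)$. They exist by Definition 1. If $h_j$ is in $U'$ when the filter for $b_j$ starts, we require that the event in part 3 of Lemma 7.3 does not occur. This fails for some $j$ with probability at most $d\varepsilon'$.

All four events hold with probability at least $1-\varepsilon$.

**Progress.** Since $S\subseteq G_j$, event 1 gives $|V(D_j)|\le\sqrt n\le\alpha s$. Every set of more than $s$ constraints is therefore sparse for $D_j$.

Suppose $j<d$ and $D_j\ne\mathrm{opt}(H)$. Then $h_j\notin G_j$, because it violates $D_j$. By event 3, it is never deleted. Either an earlier filter at this step moves it to $G'$, or, by event 4, the filter for $b_j$ does. Thus $G_{j+1}$ contains more elements of $\mathrm{opt}(H)$ than $G_j$.

Hence $D_j=\mathrm{opt}(H)$ for some $j\le d$. By event 2, this basis is in the output. ∎

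**Finalizing the proof of Theorem 6.** Start from Lemma 9.1 and apply Lemma 9.2 $\lceil\log_{3/2}(d+1)\rceil$ times. ∎

## 10 The Lower Bounds: Proof of Theorem 4

**The instances.** Split $H$ into sets $A_1,\dots,A_{d-1},E$, each of size at least $\lfloor n/d\rfloor\ge2k$. Number the elements of each $A_i$ by positive integers. For every $a\in A_1\times\dots\times A_{d-1}$, choose a ranking $\pi_a:E\to\{1,\dots,|E|\}$.

For $G\subseteq H$, let $a_i(G)$ be the largest number in $G\cap A_i$, or $0$ if there is none. Define the lexicographically ordered value
$$w(G)=\Big(a_1(G),\dots,a_{d-1}(G),\ \max_{g\in G\cap E}\pi_{a(G)}(g)\Big).$$
The last coordinate is $0$ if $G\cap E$ is empty or some $a_i(G)=0$.

This function is monotone. Whether $h$ increases $w(G)$ depends only on $h$ and $w(G)$, which gives locality. The constraints attaining the nonzero coordinates form the unique minimal subset of $G$ with its value. So the problem is nondegenerate and has dimension $d$.

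A $d$-set with fewer than $k$ violators must have the form $a+g$, with $g$ among the top $k$ elements of $\pi_a$. The only tests that depend on $\pi_a$ are those on pairs $(a+g,h)$ with $g,h\in E$.

**Part 1.** We use a shifting argument like those for noisy sorting (cf. [GLLP25]). Choose the rankings independently and uniformly. Fix the algorithm's random bits and the full table $y$ of answers, and hence its output.

Suppose this output is $a+g$ and is successful for the rankings $\pi$. Move $g$ down $k$ places in $\pi_a$ to obtain $\pi'$. The output now has at least $k$ violators. For fixed $y$, the map $\pi\mapsto\pi'$ is injective. It changes $2k$ correct answers, so
$$\Pr[y\mid\pi']\ge\lambda^{2k}\Pr[y\mid\pi],\qquad\lambda=\frac p{1-p}.$$
Summing gives $\Pr[\text{failure}]\ge\lambda^{2k}\Pr[\text{success}]$. Hence the failure probability is at least $\lambda^{2k}/2$.

**Part 2.** Let all $\pi_a$ equal one uniformly random ranking. By symmetry, the $j$th distinct element of $E$ that the algorithm tests or outputs has a uniformly distributed rank. If the expected number of tests is $q$, Markov's inequality bounds the success probability by
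$$\frac13+\frac{(3q(d+1)+d)\,k}{|E|}.$$
For this to reach $2/3$, we need $q=\Omega(n/k)-O(1)$. ∎

## Appendix A. Additional Technical Preliminaries

### A.1 Concentration inequalities

The average of $t$ independent variables, each in an interval of length $\Delta$, exceeds its mean by $x$ with probability at most $e^{-2tx^2/\Delta^2}$. The same holds for the lower tail, and for sampling without replacement [Hoe63]. For a binomial variable $Z$ with mean $\mu$, we use $\Pr[Z\le\mu/2]\le e^{-\mu/8}$ and $\Pr[Z\ge u]\le(e\mu/u)^u$.

### A.2 Linear programs

Consider minimizing a linear objective over $n$ halfspaces in $\mathbb R^d$ with nonempty intersection. *General position* means that any $d$ boundaries meet in a single vertex, no $d+1$ meet, and distinct vertices have distinct objective values.

Call a $d$-set a basis if its vertex minimizes the objective over its own $d$ halfspaces, and order bases by objective value. One basis is assumed known, as when the input includes bounding constraints.

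If the vertex of a basis $B$ fails $h$, the optimum of $B+h$ is a better basis containing $h$. If it satisfies $h$, no better basis lies in $B+h$. So $V(B)$ is the set of geometrically violated constraints. If $B\prec B'$, the vertex of $B$ is infeasible for $B'$. This verifies Definition 1.

For a $(d+1)$-set $Q$, let $x_g$ be the vertex of $Q-g$. At $x_g$, the edge of the cone of $Q-g$ that leaves the boundary of $b$ lies on the line through $x_g$ and $x_b$. It points toward $x_b$ exactly when $x_b$ satisfies $b$. Therefore $Q-g$ is a basis if and only if, for all $b\in Q-g$,
$$x_b\text{ satisfies }b\iff x_b\text{ has a larger objective value than }x_g.$$
It equals $\mathrm{opt}(Q)$ if, in addition, $x_g$ satisfies $g$. The primitives of Section 3.2 decide all these conditions.

### A.3 LP-type problems

An LP-type problem is a map $w$ from subsets of $H$ to a totally ordered set, with two properties:

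- *Monotonicity:* $F\subseteq G$ implies $w(F)\le w(G)$.
- *Locality:* if $F\subseteq G$, $w(F)=w(G)$ and $w(G+h)>w(G)$, then $w(F+h)>w(F)$.

It is *nondegenerate of dimension at most $d$* if every $G$ has a unique minimal subset of the same value, and that subset has at most $d$ elements. A violation test asks whether $w(D+h)>w(D)$.

We pad small bases, as in [GW01]. Number the constraints, declare every $d$-set a basis, and order the $d$-sets lexicographically by $(w(D),\sum_{x\in D}2^x)$. Let $D\prec D'$ and $G=D\cup D'$.

If $w(D)<w(G)$, locality gives $h\in D'$ with $w(D+h)>w(D)$. Some $d$-subset of $D+h$ attains this larger value, so $h\in V(D)$.

Otherwise $D$ and $D'$ both attain $w(G)$, so both contain its unique minimal subset. The highest-numbered element $h$ of their symmetric difference lies in $D'$. Exchanging any element of $D\setminus D'$ for $h$ preserves the value and increases the second coordinate. Again $h\in V(D)$, which verifies Definition 1.

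Every violator in the original sense lies in $V(D)$, and $w(\mathrm{opt}(H))=w(H)$. Finally, $\mathrm{opt}(Q)=Q-g$ for the lowest-numbered $g$ with $w(Q-g)=w(Q)$. So the violation tests on $Q$ determine $\mathrm{opt}(Q)$.

## Appendix B. Discussion of the Model

The results cover arbitrary unknown error probabilities below a constant $\eta_0(d,0)$. They also cover any common rate $p<1/2$ that is known up to $\eta_0(d,p)$. They do not cover error probabilities that vary arbitrarily over $[0,p]$ for $p$ close to $1/2$. That case remains open, as do degenerate instances.

We have not optimized the constants, which grow quickly with $d$. Theorem 4 concerns the class of LP-type problems. For linear programs with $d\ge2$, geometry might permit fewer violators.
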